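\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf PARABOLIC INDUCTION OF BERGMAN KERNELS WITHOUT LOGARITHMIC TERM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The boundary singularity of the Bergman kernel was determined by Fefferman
\cite{F} and by Boutet de Monvel and Sj\"ostrand \cite{BS}. For a smooth
strictly pseudoconvex domain $\{\varrho>0\}$ of dimension $n+1$, the kernel
on the diagonal is
$$B=\frac{u}{\varrho^{\,n+2}}+v\log\varrho,$$
with $u,v$ smooth up to the boundary. The boundary is called {\sl log-free}
if $v$ vanishes on it to infinite order.

For $n=1$ a log-free boundary is locally spherical \cite{G, BM}. In higher
dimensions Engli\v s and Zhang \cite{EZ} showed that circle bundles over
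compact Hermitian symmetric spaces are log-free, and asked whether these are
the only local models. Their result was extended to homogeneous bases in
\cite{LMZ} and to compact locally homogeneous bases in \cite{EXX}. All these
boundaries are locally homogeneous CR manifolds. So the question that remains
is whether a compact log-free boundary has to be locally homogeneous.

We show that the answer is negative for every $n\ge2$, and that it remains
negative when the question is weakened in two natural ways. First, the amount
of symmetry need not grow with the dimension. For every $n\ge4$ we construct
a compact log-free boundary of dimension $2n+1$ whose algebra of local CR
symmetries has dimension $9$. Second, it does not help to require a Fano base
with $b_2=1$: a smooth hyperplane section of ${\rm Gr}(2,5)$ is already a
counterexample.

The examples come from an induction theorem. It expresses the Bergman kernel
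of a bundle $G\times_PF$ as the covariant symbol, in the sense of Berezin
\cite{B}, of one explicit operator on the fibre $F$. No assumption is made on
the orbits of $P$ in $F$, so the theorem applies far beyond the situations
where variables separate. The closest earlier computations on non-homogeneous
bundles that we know are those of Feng \cite{Fe}, who asks when the Bergman
functions of metrics of Calabi type are constant.

\section{Bergman densities and covariant symbols}

Let $X$ be a compact connected complex manifold of dimension $n$, and $L$ a
holomorphic line bundle on $X$ with a smooth Hermitian metric $h$. Put
$$H_k=H^0(X,K_X\otimes L^k),\qquad k\ge1.$$
Choose local coordinates $z$ and a local holomorphic frame $e$ of $L$, and
write $|e|^2_h=\exp(-\varphi)$. For $\sigma=s\,dz\otimes e^k$ and
$\tau=t\,dz\otimes e^k$ set
$$\{\sigma,\tau\}=s\,\overline t\,\exp(-k\varphi)\,dm(z),$$
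where $dm$ is the Lebesgue measure. This is a globally defined density, and
its integral over $X$ is a scalar product in $H_k$. Given an orthonormal
basis $\{\sigma_j\}$ and a linear operator $T$ in $H_k$, put
$$\beta_k(T)=\sum_j\{T\sigma_j,\sigma_j\},\qquad \beta_k=\beta_k({\rm id}).$$
We call $\beta_k$ the {\sl Bergman density}. The quotient
$\beta_k(T)/\beta_k$ is the {\sl covariant symbol} of $T$. In local formulae
we identify a density with its coefficient with respect to $dm$.

Call the metric $h$ {\sl polynomial} if there are densities $b_0,\dots,b_n$
such that
\begin{equation}\label{pol}
\beta_k=\sum_{j=0}^nb_jk^j\qquad\mbox{for all }k\ge1.
\end{equation}
The $b_j$ are linear combinations of $\beta_1,\dots,\beta_{n+1}$ with
constant coefficients. In particular they are smooth, and it is enough to
verify (\ref{pol}) on a dense subset of $X$.

Let $r=|\xi|^2$ be the squared norm on $L^*$, and let $D=\{r<1\}$,
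$S=\{r=1\}$. If $h$ has positive curvature, then $S$ is strictly
pseudoconvex. The next statement is the summation argument of \cite{EZ}.

\begin{proposition}\label{sum}
Let $h$ be polynomial, and let $B$ be the Bergman kernel of $D$ on the
diagonal. Then $(1-r)^{n+2}B$ extends smoothly to $L^*$. If $h$ also has
positive curvature, then $S$ is log-free.
\end{proposition}

{\bf Proof.} Write $\xi=we^*$, so that $r=|w|^2\exp\varphi$. A holomorphic
$(n+1)$-form on $D$ is a series $\sum_{k\ge1}s_k(z)w^{k-1}dz\wedge dw$ with
$s_k\,dz\otimes e^k\in H_k$. Its terms are pairwise orthogonal, and
$$\int_{r<1}|w|^{2k-2}\,dm(w)=\frac\pi k\exp(-k\varphi).$$
Hence
\begin{equation}\label{B}
B=\frac{\exp\varphi}\pi\sum_{k\ge1}k\beta_kr^{k-1}
=\frac{\exp\varphi}\pi\sum_{j=0}^nb_j\,\frac d{dr}
\Bigl(r\frac d{dr}\Bigr)^j\frac1{1-r}.
\end{equation}
The factor multiplying $b_j$ is a polynomial in $r$ divided by $(1-r)^{j+2}$.
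\hfill$\blacksquare$

\medskip

Polynomial dependence on $k$ passes from the identity operator to all
operators built from infinitesimal automorphisms.

\begin{proposition}\label{symb}
Let $h$ be polynomial, and let a complex Lie group with Lie algebra
$\mathfrak r$ act holomorphically on $(X,L)$. If $T\in U(\mathfrak r)$ has
degree at most $d$, then $\beta_k(T)$, $k\ge1$, is a polynomial in $k$ of
degree at most $n+d$.
\end{proposition}

{\bf Proof.} An element of $\mathfrak r$ acts on the local coefficient $s$ of
a section by
$$s\mapsto\eta(s)+({\rm div}\,\eta+kf)s,$$
where the vector field $\eta$ and the function $f$ are holomorphic and do not
depend on $k$. So $T$ acts by a differential operator
$$T_k=\sum_{|\gamma|+i\le d}k^ic_{\gamma i}(z)\,\partial_z^\gamma.$$
The functions $\overline s_j$ are annihilated by $\partial_z$. Therefore
$$\beta_k(T)=\exp(-k\varphi)\,T_k\Bigl(\sum_j|s_j|^2\Bigr)
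=\exp(-k\varphi)\,T_k\bigl(\exp(k\varphi)\beta_k\bigr).$$
Conjugation by $\exp(k\varphi)$ replaces $\partial_z$ with
$\partial_z+k\,\partial_z\varphi$, and the claim follows from (\ref{pol}).
\hfill$\blacksquare$

\medskip

{\sc Remark 2.3.} Let $X$ be a flag manifold, $L$ an ample line bundle, and
$h$ a metric invariant under a compact group which is transitive on $X$. Then
$\beta_k$ is $\dim H_k$ times the invariant probability measure. By the
Kodaira vanishing theorem, $\dim H_k=\chi(X,K_X\otimes L^k)$ for $k\ge1$.
Thus $h$ is polynomial.

\section{Parabolic induction}

Let $G$ be a connected complex reductive group, $K$ a maximal compact
subgroup, and $P$ a parabolic subgroup. Write $P=RN$, where $N$ is the
unipotent radical and $R$ is the complexification of $K_R=K\cap P$. Put
$$Y=G/P=K/K_R,\qquad d=\dim_{\mathbb C}Y.$$
Let $o\in Y$ be the base point and $\nu$ the $K$-invariant probability
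measure on $Y$.

Fix a maximal torus of $R$, and order the roots of $G$ so that the roots of
$N$ are negative. Let $\Psi$ be the set of the $d$ positive roots which are
not roots of $R$, and let $\kappa$ be their sum. Let $\rho$ and $\rho_R$ be
the half sums of the positive roots of $G$ and $R$, so that
$\rho=\rho_R+\kappa/2$. Consider the polynomial
\begin{equation}\label{p}
p(\mu)=\prod_{\alpha\in\Psi}
\frac{\langle\mu-\kappa/2,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\end{equation}
The Weyl group of $R$ permutes $\Psi$, and hence preserves $p$. By the
Harish-Chandra isomorphism there is a central element $Z\in U(\mathfrak r)$
of degree at most $d$ which acts as the scalar $p(\lambda+\rho_R)$ in the
irreducible $R$-module of highest weight $\lambda$.

Let $R$ act algebraically on a projective manifold $F$ and on a line bundle
$L_F$ over it. Let $h_F$ be a $K_R$-invariant metric on $L_F$. We make $P$
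act through $P/N=R$ and set
\begin{equation}\label{X}
X=G\times_PF=K\times_{K_R}F,\qquad L=G\times_PL_F.
\end{equation}
The metric $h_F$ extends uniquely to a $K$-invariant metric $h$ on $L$. We
identify $F$ with the fibre of $\pi:X\to Y$ over $o$. The objects of section
2 attached to $(F,L_F,h_F)$ are denoted by $H_k^F$ and $\beta_k^F$.

\begin{theorem}\label{ind}
Suppose that $L$ is nef and big. Then, for all $k\ge1$, one has at the points
of $F$
\begin{equation}\label{main}
\beta_k=\beta_k^F(Z)\otimes\nu(o).
\end{equation}
In particular, if $h_F$ is polynomial, then so is $h$.
\end{theorem}

Since $L$ is not required to be ample, the theorem also reaches the manifolds
obtained by collapsing a homogeneous bundle in the sense of Kempf \cite{Ke}.

\begin{theorem}\label{ex}
Let $F$ be a flag manifold with an arbitrary algebraic action of $R$. Let $M$
be a projective manifold admitting a birational morphism $G\times_PF\to M$.
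Then every ample line bundle $A$ on $M$ has a real analytic polynomial metric
of positive curvature. The corresponding circle bundle $S\subset A^*$ is
log-free.
\end{theorem}

For instance, $M$ can be the projectivization of any completely reducible
homogeneous vector bundle over any flag manifold.

For a point $x$ of a CR manifold $S$, let $\mathfrak a(x)$ be the Lie algebra
of germs at $x$ of infinitesimal CR automorphisms. We say that $S$ is {\sl
nowhere locally homogeneous} if the values of $\mathfrak a(x)$ span $T_xS$
for no $x\in S$. In that case no open subset of $S$ is CR equivalent to an
open subset of a circle bundle over a locally homogeneous K\"ahler manifold.

\begin{theorem}\label{inh}
Among the compact log-free circle bundles $S\to M$ of theorem \ref{ex}, with
$n=\dim M$, there are nowhere locally homogeneous ones in each of the
following cases:

i) for every $n\ge2$;

ii) for every $n\ge4$, with $\dim\mathfrak a(x)=9$ at all $x\in S$;

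iii) for infinitely many $n$, including $n=5$, with $M$ a Fano manifold and
$b_2(M)=1$.
\end{theorem}

The three theorems are proved in sections 4, 5 and 6, respectively.

\section{The Bergman density of an induced manifold}

Let $W$ be a finite-dimensional $R$-module with a $K_R$-invariant scalar
product. Denote by $\mathcal W=G\times_PW$ the associated vector bundle on
$Y$, with its $K$-invariant metric.

\begin{lemma}\label{schur}
Let $W$ be irreducible, and let $\{v_j\}$ be an orthonormal basis of
$V=H^0(Y,\mathcal W)$ for the scalar product of $L^2(\nu)$. Then
$$\sum_jv_j(o)\otimes v_j(o)^*=\frac{\dim V}{\dim W}\,{\rm id}_W.$$
\end{lemma}

{\bf Proof.} The section $\sum_jv_j\otimes v_j^*$ of ${\rm End}\,\mathcal W$
does not depend on the basis, so it is $K$-invariant. Its value at $o$ is a
scalar by Schur's lemma. Its trace is constant on $Y$ and has integral
$\dim V$. \hfill$\blacksquare$

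\begin{lemma}\label{bott}
If $W$ is irreducible, then $Z$ acts in $W$ as the scalar
$\chi(Y,K_Y\otimes\mathcal W)/\dim W$.
\end{lemma}

{\bf Proof.} Let $\lambda$ be the highest weight of $W$. The bundle $K_Y$ is
associated with the character $-\kappa$. So Bott's theorem \cite{Bo} gives
$$\chi(Y,K_Y\otimes\mathcal W)=\prod_{\alpha>0}
\frac{\langle\lambda-\kappa+\rho,\alpha^\vee\rangle}
{\langle\rho,\alpha^\vee\rangle}.$$
Here $\lambda-\kappa+\rho=\lambda+\rho_R-\kappa/2$, so the factors with
$\alpha\in\Psi$ give $p(\lambda+\rho_R)$. For a root $\alpha$ of $R$ one has
$\langle\kappa,\alpha^\vee\rangle=0$. Hence the remaining factors give
$\dim W$, by the Weyl dimension formula for $R$. \hfill$\blacksquare$

\medskip

{\bf Proof of theorem \ref{ind}.} Fix $k\ge1$, and decompose
$H_k^F=\bigoplus_aW_a$ into pairwise orthogonal irreducible $R$-modules. The
$W_a$ need not be pairwise inequivalent. The group $N$ acts trivially in
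$H_k^F$, and $K_X=\pi^*K_Y\otimes(G\times_PK_F)$. Therefore
\begin{equation}\label{dir}
\pi_*(K_X\otimes L^k)=\bigoplus_aK_Y\otimes\mathcal W_a,\qquad
H_k=\bigoplus_aV_a,
\end{equation}
where $V_a=H^0(Y,K_Y\otimes\mathcal W_a)$.

Give $K_Y$ the invariant metric for which the density of a $d$-form $\zeta$
equals $|\zeta|^2\nu$. By Fubini's theorem, the scalar product in $H_k$ is
the $L^2(\nu)$ scalar product of sections of the bundle in (\ref{dir}). In
particular the $V_a$ are pairwise orthogonal. Let $\{w_{ai}\}$ be an
orthonormal basis of $W_a$. Lemma \ref{schur}, applied to
$K_Y\otimes\mathcal W_a$, shows that at the points of $F$
\begin{equation}\label{dim}
\beta_k=\sum_a\frac{\dim V_a}{\dim W_a}\sum_i\{w_{ai},w_{ai}\}\otimes\nu(o).
\end{equation}

The restriction of a nef and big line bundle to a general fibre of $\pi$ is
nef and big. All the fibres are translates of $F$, so $L_F$ is nef and big.
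The Kawamata--Viehweg theorem \cite[theorem 4.3.1]{La}, applied on $F$ and on
$X$, gives
$$R^i\pi_*(K_X\otimes L^k)=0,\qquad H^i(X,K_X\otimes L^k)=0,\qquad i>0.$$
By the Leray spectral sequence and (\ref{dir}), the bundles
$K_Y\otimes\mathcal W_a$ have no higher cohomology. Thus
$\dim V_a=\chi(Y,K_Y\otimes\mathcal W_a)$. By lemma \ref{bott}, the
coefficient $\dim V_a/\dim W_a$ in (\ref{dim}) is the eigenvalue of $Z$ in
$W_a$. This proves (\ref{main}).

Now let $h_F$ be polynomial. The element $Z$ does not depend on $k$. So, by
proposition \ref{symb}, the right hand side of (\ref{main}) is a polynomial
in $k$ of degree at most $\dim F+d=\dim X$. Since $\beta_k$ is $K$-invariant
and $X=K\cdot F$, the same holds at every point of $X$. \hfill$\blacksquare$

\section{Positivity}

This section contains the proof of theorem \ref{ex}. Let $c:X\to M$ be the
birational morphism, and put $L=c^*A$. This line bundle is nef and big.

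After replacing $G$ with a finite cover, which does not change $X$, we may
assume that $L$ is $G$-linearized \cite{KKLV}. Then $L=G\times_PL_F$ with
$L_F=L|_F$. The group $N$ acts trivially on $F$. It therefore acts on $L_F$
by a character, hence trivially. So we are in the situation (\ref{X}).

The bundle $L_F$ is nef and big on a flag manifold, so it is very ample. The
automorphisms of $L_F$ covering ${\rm Aut}^0(F)$ form a reductive group,
whose maximal compact subgroups are transitive on $F$. Choose such a subgroup
$K'$ containing the image of $K_R$, and let $h_F$ be a $K'$-invariant metric.
By remark 2.3 and theorem \ref{ind}, the induced metric $h$ on $L$ is
polynomial. We have to show that it comes from a positively curved metric on
$A$.

Fix $q\ge1$ such that $A^q$ is very ample, and put $W=H^0(F,L_F^q)$. Give $W$
a $K'$-invariant scalar product. For an orthonormal basis $\{w_i\}$, the
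function $\sum_i|w_i|^2$ on $F$ is constant, and we normalize it to be $1$.
Let $W=\bigoplus_aW_a$ be an orthogonal decomposition into irreducible
$R$-modules.

\begin{lemma}\label{dom}
$H^0(Y,\mathcal W_a)\ne0$ for every $a$.
\end{lemma}

{\bf Proof.} By the Borel--Weil theorem it suffices to show that the highest
weight of $W_a$ is dominant for $G$. It is dominant for $R$. We prove that
$\langle\lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in\Psi$ and all
weights $\lambda$ of $W$.

By convexity we may assume that $\lambda$ is a vertex of the convex hull of
these weights. Choose a one-parameter subgroup of the maximal torus on which
$\lambda$ is strictly extremal, and take the corresponding limit of a general
point of $F\subset{\mathbb P}(W^*)$. We obtain a torus fixed point $f\in F$
at which some section of weight $\lambda$ does not vanish. So the torus acts
on the fibre of $L^q$ at $f$ by the character $\lambda$.

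The root subgroup of $-\alpha$ lies in $N$, and hence fixes $f$. Thus the
orbit of $f$ under the rank one subgroup of $G$ attached to $\alpha$ is a
projective line in $X$. The degree of $L^q$ on this line is
$\langle\lambda,\alpha^\vee\rangle$. It is nonnegative because $L$ is nef.
\hfill$\blacksquare$

\medskip

We have
$$H^0(M,A^q)=H^0(X,L^q)=\bigoplus_aH^0(Y,\mathcal W_a).$$
By lemmas \ref{schur} and \ref{dom}, we can rescale the $L^2$ scalar product
in each summand so that its orthonormal bases satisfy
$\sum_jv_j(o)\otimes v_j(o)^*={\rm id}_{W_a}$. Let $\{u_j\}$ be the union of
these bases. The function $\sum_j|u_j|_{h^q}^2$ is $K$-invariant, and on $F$
it equals $\sum_i|w_i|^2=1$. Hence
$$\sum_j|u_j|^2_{h^q}=1\qquad\mbox{on }X.$$

This means that $h^q$ is the pull-back of the Fubini--Study metric under the
map given by the $u_j$. That map is the composition of $c$ with an embedding
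of $M$, because the $u_j$ form a basis of $H^0(M,A^q)$. Thus $h=c^*h_A$,
where $h_A$ is real analytic and has positive curvature.

Finally, $c$ is a birational morphism of smooth projective varieties. So
pull-back is an isometry of $H^0(M,K_M\otimes A^k)$ onto
$H^0(X,K_X\otimes L^k)$. The Bergman densities of $h_A$ and $h$ then agree on
the dense open set where $c$ is an isomorphism, and $h_A$ is polynomial.
Proposition \ref{sum} completes the proof of theorem \ref{ex}.
\hfill$\blacksquare$

\section{Local symmetries}

We use two known results. The first is Wahl's theorem \cite{W}: if $A$ is an
ample line bundle on a projective manifold $M$ and
$H^0(M,T_M\otimes A^{-1})\ne0$, then $M$ is a projective space.

The second concerns a connected, simply connected, real analytic strictly
pseudoconvex CR manifold. On such a manifold, every germ of an infinitesimal
automorphism extends to a global real analytic one, and the global ones form
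a finite-dimensional Lie algebra. This is the extension theorem of Amores
\cite{Am} for analytic structures of finite type, applied to the Chern--Moser
parallelism \cite{CM}.

\begin{proposition}\label{aut}
Let $M$ be a simply connected projective manifold other than a projective
space. Let $A$ be a line bundle on $M$ with a real analytic metric of
positive curvature $\omega$, and let $S\subset A^*$ be the circle bundle.
Then, for every $x\in S$, each element of $\mathfrak a(x)$ projects to a
globally defined holomorphic Killing field of $(M,\omega)$. The kernel of
this projection is spanned by the rotation of the fibres.
\end{proposition}

{\bf Proof.} Passing to a root of $A$ replaces $S$ with a finite cover and
multiplies $\omega$ by a constant. So we may assume that $c_1(A)$ is
primitive. Then $S$ is simply connected, and $\mathfrak a(x)$ is the algebra
$\mathfrak a$ of global infinitesimal automorphisms.

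Decompose $\mathfrak a\otimes{\mathbb C}=\bigoplus_j\mathfrak a_j$ into
weight spaces for the rotation of the fibres. Complex conjugation
interchanges $\mathfrak a_j$ and $\mathfrak a_{-j}$.

Every element of $\mathfrak a$ is the real part of a holomorphic vector field
defined near $S$. This gives a complex linear map from
$\mathfrak a\otimes{\mathbb C}$ to holomorphic vector fields. It is
injective, since a holomorphic field which is complex tangent to a Levi
nondegenerate hypersurface vanishes. In the coordinates of section 2, the
image of an element of $\mathfrak a_j$ has the form
$$w^j\Bigl(a(z)\,w\frac\partial{\partial w}
+\sum_i\eta_i(z)\frac\partial{\partial z_i}\Bigr).$$
The $\eta_i$ define a section of $T_M\otimes A^j$. If $j<0$, it vanishes by
Wahl's theorem. Then $a$ is a section of $A^j$, and it vanishes as well.

Hence $\mathfrak a_j=0$ for $j<0$, and by conjugation also for $j>0$. So
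$\mathfrak a$ consists of infinitesimal automorphisms of the Hermitian
holomorphic line bundle $A^*$. They project to holomorphic fields preserving
$\omega$. If the projection is zero, then $a$ is constant, and tangency to
$S$ makes it purely imaginary. \hfill$\blacksquare$

\medskip

{\bf Proof of theorem \ref{inh}.} The manifolds $M$ of theorem \ref{ex} are
rational, hence simply connected. Suppose that $M$ is not homogeneous. The
compact group of holomorphic isometries of $M$ then has no open orbit. By
proposition \ref{aut}, $S$ is nowhere locally homogeneous. It remains to
exhibit suitable non-homogeneous $M$.

\smallskip

i) The blow-up of ${\mathbb P}^n$ at a point is the projectivization of
$\mathcal O\oplus\mathcal O(1)$ over ${\mathbb P}^{n-1}$. It is not
homogeneous for $n\ge2$.

\smallskip

ii) Let $G=SL_3$, $Y={\mathbb P}^2$, $E={\rm Sym}^{n-2}T_Y$, and
$M={\mathbb P}(E)$. The group $N$ acts trivially on $T_oY$. So $M$ has the
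form (\ref{X}), with $F={\mathbb P}^{n-2}$, and $\dim M=n$.

By the Clebsch--Gordan formula, ${\rm End}\,E$ is the sum of the irreducible
bundles with highest weights $i\alpha$, $0\le i\le n-2$, where $\alpha$ is
the positive root of $R$. For $i>0$ this weight is not dominant for $SL_3$.
Hence $H^0(Y,{\rm End}\,E)={\mathbb C}$, and $M$ has no nonzero vertical
holomorphic vector fields. Every holomorphic vector field on $M$ descends to
$Y$, since the fibres are compact and connected. Therefore
$H^0(M,T_M)=\mathfrak{sl}_3$.

The pure powers in the fibres form an $SL_3$-orbit of dimension $3<n$, so $M$
is not homogeneous. The holomorphic Killing fields form the Lie algebra of a
compact subgroup of $PGL_3$, of dimension at most $8$. Proposition \ref{aut}
gives $\dim\mathfrak a(x)\le9$. Equality holds because $SU(3)$ and the
rotation of the fibres act on $S$.

\smallskip

iii) Let $V_0,V_1$ be two different fundamental representations of a simple
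group $G$. Let $v_0\in V_0$ and $v_1\in V_1$ span lines stable under one and
the same Borel subgroup. Put
$$M=\overline{G\cdot[v_0+v_1]}\subset{\mathbb P}(V_0\oplus V_1).$$
Pasquier \cite[theorem 0.1 and section 1]{P} proved that $M$ is a smooth
non-homogeneous Fano manifold with $b_2=1$ in the following cases:
$$(B_m;\varpi_{m-1},\varpi_m),\ m\ge3;\qquad (B_3;\varpi_1,\varpi_3);\qquad
(C_m;\varpi_i,\varpi_{i+1}),\ 1\le i<m;$$
$$(F_4;\varpi_2,\varpi_3);\qquad(G_2;\varpi_1,\varpi_2).$$

Let $P$ be the common stabilizer of $[v_0]$ and $[v_1]$, and let $F$ be the
projective line joining these points. The group $N$ acts trivially on $F$,
and $P$ has a dense orbit in $F$. If $g\in G$ takes a point of
$F\setminus\{[v_0],[v_1]\}$ into $F$, then $g\in P$. Hence $G\times_PF\to M$
is birational, and theorem \ref{ex} applies. The dimensions are unbounded,
and the case $(C_2;\varpi_1,\varpi_2)$ has dimension $5$.
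\hfill$\blacksquare$

\medskip

{\sc Remark 6.2.} In the case $(C_2;\varpi_1,\varpi_2)$ the manifold
$M\subset{\mathbb P}({\mathbb C}^4\oplus{\mathbb C}^5)$ is a smooth
hyperplane section of ${\rm Gr}(2,5)$. Take $A=\mathcal O(1)$. Then
(\ref{main}) can be evaluated by hand.

Let $x_0,x_1$ be unitary homogeneous coordinates on $F$, and put
$\theta=|x_1|^2/(|x_0|^2+|x_1|^2)$. The forms $x_0^ix_1^j(x_0dx_1-x_1dx_0)$
with $i+j=k-2$ are an orthogonal basis of $H_k^F$. By (\ref{p}), $Z$
multiplies such a form by $ij(i+j)(i+2j)/6$. So the covariant symbol of $Z$
is the Bernstein polynomial (compare \cite{Z})
$$\sum_{i+j=k-2}\binom{k-2}j(1-\theta)^i\theta^j\,\frac{ij(i+j)(i+2j)}6.$$
Summing it and using $\dim H_k^F=k-1$, we find
$$\beta_k=\frac{(k-1)(k-2)^2(k-3)}{36}\,\bigl(k-1+(k-4)\theta\bigr)\,\beta_4.$$
The image of $\beta_4$ under $\theta$ is $6\theta(1-\theta)\,d\theta$. Thus
$\int\beta_4=1$ and $\int\beta_5=9$, as required by $K_M=\mathcal O(-4)$.

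\medskip

{\sc Remark 6.3.} Fibres of higher dimension also give examples with $b_2=1$.
Let $G=G_2$, and let $P$ be the stabilizer of a plane
$\Pi\subset{\mathbb C}^7$ of imaginary octonions on which the product
vanishes. The group $N$ acts trivially on $\Pi$. Put
$$F={\mathbb P}(\Pi\otimes{\mathbb C}^2),\qquad
M=G\cdot F\subset{\mathbb P}({\mathbb C}^7\otimes{\mathbb C}^2).$$
A tensor of rank two determines its plane, so $G\times_PF\to M$ is
birational. By \cite[theorem 0.2 and section 2]{P}, $M$ is a smooth
non-homogeneous eightfold with $b_2=1$. Its automorphism group is semisimple,
whereas the manifolds used in iii) have non-reductive automorphism groups.

\section{Concluding notes}

If $K_M^{-1}=A^m$, the metric of theorem \ref{ex} defines a smooth positive
volume form $\mu$ on $M$. With the scalar product given by $\mu$, the space
$H^0(M,A^k)$ is isometric to $H_{k+m}$. The summation in proposition
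\ref{sum} then shows that the Szeg\H o kernel of $S$, taken with respect to
the rotation invariant lift of $\mu$, has no logarithmic term either. This
applies to all our examples with $b_2=1$, with $A$ the ample generator.

In general $\mu$ is not the Riemannian volume form. So these examples do not
decide the rigidity questions for the Szeg\H o kernel studied in
\cite{LT, ALZ, LPZ}. Nor do they decide Ramadanov's conjecture \cite{R} for
bounded domains in ${\mathbb C}^{n+1}$, since a disc bundle contains a
compact divisor. They do show that a proof of that conjecture for $n\ge2$
cannot proceed by deducing local homogeneity from compactness of the boundary
and vanishing of the logarithmic term alone.

\begin{thebibliography}{99}

\bibitem{Am} A. M. Amores, {\it Vector fields of a finite type
$G$-structure}, J. Differential Geom. {\bf 14} (1979), 1--6.

\bibitem{ALZ} C. Arezzo, A. Loi, F. Zuddas, {\it Szeg\H o kernel, regular
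quantizations and spherical CR-structures}, Math. Z. {\bf 275} (2013),
1207--1216.

\bibitem{B} F. A. Berezin, {\it Covariant and contravariant symbols of
operators}, Math. USSR-Izv. {\bf 6} (1972), 1117--1151.

\bibitem{Bo} R. Bott, {\it Homogeneous vector bundles}, Ann. of Math. {\bf
66} (1957), 203--248.

\bibitem{BM} L. Boutet de Monvel, {\it Le noyau de Bergman en dimension 2},
S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique,
1987--1988.

\bibitem{BS} L. Boutet de Monvel, J. Sj\"ostrand, {\it Sur la singularit\'e
des noyaux de Bergman et de Szeg\H o}, Ast\'erisque {\bf 34--35} (1976),
123--164.

\bibitem{CM} S. S. Chern, J. K. Moser, {\it Real hypersurfaces in complex
manifolds}, Acta Math. {\bf 133} (1974), 219--271.

\bibitem{EXX} P. Ebenfelt, M. Xiao, H. Xu, {\it Bergman kernels over
polarized K\"ahler manifolds, Bergman logarithmic flatness, and a question of
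Lu--Tian}, preprint.

\bibitem{EZ} M. Engli\v s, G. Zhang, {\it Ramadanov conjecture and line
bundles over compact Hermitian symmetric spaces}, Math. Z. {\bf 264} (2010),
901--912.

\bibitem{F} C. Fefferman, {\it The Bergman kernel and biholomorphic mappings
of pseudoconvex domains}, Invent. Math. {\bf 26} (1974), 1--65.

\bibitem{Fe} Z. Feng, {\it The regular quantizations of certain holomorphic
bundles}, arXiv:1909.12629.

\bibitem{G} C. R. Graham, {\it Scalar boundary invariants and the Bergman
kernel}, Lecture Notes in Math. {\bf 1276}, Springer, 1987, 108--135.

\bibitem{Ke} G. R. Kempf, {\it On the collapsing of homogeneous bundles},
Invent. Math. {\bf 37} (1976), 229--239.

\bibitem{KKLV} F. Knop, H. Kraft, D. Luna, Th. Vust, {\it Local properties of
algebraic group actions}, in: Algebraische Transformationsgruppen und
Invariantentheorie, Birkh\"auser, 1989, 63--75.

\bibitem{La} R. Lazarsfeld, {\it Positivity in Algebraic Geometry I},
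Springer, 2004.

\bibitem{LMZ} A. Loi, R. Mossa, F. Zuddas, {\it The log-term of the Bergman
kernel of the disc bundle over a homogeneous Hodge manifold}, Ann. Global
Anal. Geom. {\bf 51} (2017), 35--51.

\bibitem{LPZ} A. Loi, M. Palmieri, F. Zuddas, {\it The Szeg\H o log-term and
local rigidity of K\"ahler--Einstein polarizations of compact Hermitian
symmetric spaces}, arXiv:2611.12708.

\bibitem{LT} Z. Lu, G. Tian, {\it The log term of the Szeg\H o kernel}, Duke
Math. J. {\bf 125} (2004), 351--387.

\bibitem{P} B. Pasquier, {\it On some smooth projective two-orbit varieties
with Picard number 1}, Math. Ann. {\bf 344} (2009), 963--987.

\bibitem{R} I. P. Ramadanov, {\it A characterization of the balls in
${\mathbb C}^n$ by means of the Bergman kernel}, C. R. Acad. Bulgare Sci.
{\bf 34} (1981), 927--929.

\bibitem{W} J. Wahl, {\it A cohomological characterization of
${\mathbb P}^n$}, Invent. Math. {\bf 72} (1983), 315--322.

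\bibitem{Z} S. Zelditch, {\it Bernstein polynomials, Bergman kernels and
toric K\"ahler varieties}, J. Symplectic Geom. {\bf 7} (2009), 51--76.

\end{thebibliography}

\end{document}
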